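\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\steg}{\operatorname{steg}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The optimal bias for Herman's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In Herman's self-stabilisation algorithm, each of $N$ processors on a ring stores one bit, and those holding tokens choose their next bit by tossing a coin. Kwiatkowska, Norman and Parker found by computer that a biased coin can beat a fair one, but the best bias has been known only for small rings. We show that it tends to $(3-\sqrt3)/6$, and that it reduces the worst-case expected time from about $\frac{4}{27}N^2$ to $\frac19N^2+O(N)$. The same bias is asymptotically optimal for a random starting state. We also find the asymptotically fastest of all one-bit rules with the same stable states.
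\end{abstract}

\section{Introduction}
A distributed system is self-stabilising, in the sense of Dijkstra \cite{Dij}, if it returns to correct behaviour from an arbitrary state. A well-known randomised example is due to Herman \cite{Her}. An odd number $N\geqslant3$ of processors form a ring, each stores one bit, and a processor holds a token if its bit agrees with that of its predecessor. The number of tokens is necessarily odd, and the state is stable if it is one. All processors update together: those without a token copy the bit of their predecessor, while each token holder tosses a coin, and takes $1$ as its new bit with probability $p$ and $0$ otherwise. The tokens then wander round the ring and annihilate in pairs.

For $p=\frac12$ the worst-case expected time to stabilisation is well understood. McIver and Morgan \cite{MM} conjectured that it is at most $\frac4{27}N^2$, the value for three equally-spaced tokens. After Feng and Zhang \cite{FZ} and Haslegrave \cite{Has} had come close, this was proved independently by Bruna, Grigore, Kiefer, Ouaknine and Worrell \cite{BGKOW} and by Cs\'oka, M\'esz\'aros and Pongr\'acz \cite{CMP}. The latter paper also treats a variant in which a biased coin decides whether to pass the token; there the bound is smallest for a fair coin. Biasing the new bit has a different effect, and Kwiatkowska, Norman and Parker \cite{KNP} discovered by model checking that it can reduce the worst-case time. Finding the best bias has since become a standard problem in automated synthesis. Aflaki, Volk, Bonakdarpour, Katoen and Storjohann \cite{AVBKS} (see also \cite{VBKA}) optimise the expected time averaged over starting states, and Andriushchenko, \v{C}e\v{s}ka, Junges and Katoen \cite{ACJK} search larger families in which the coin may depend on the current bit. These computations deal with one small ring at a time. As far as we know, it has remained open what the best bias is for large rings, and whether it gains more than a lower-order term.

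Here we answer both questions, for both measures of performance. With bias $p$ the worst-case expected time is $N^2/(27\sigma^2)+O(N/\sigma^2)$, where $\sigma^2=4p(1-p)(1-3p(1-p))$, and the expected time from a uniformly random state is asymptotic to $\kappa N^2/\sigma^2$ for an explicit constant $\kappa\approx0.0268$. In each case the optimal bias tends to $(3-\sqrt3)/6\approx0.211$, or its complement, and asymptotically saves a quarter of the time. We allow the coin to depend on the current bit throughout, and so also show that the best worst-case time for any one-bit rule with the same stable states is $\frac{\sqrt3}{18}N^2+O(N)$. Our results are asymptotic; we do not identify the exact optimum for a given $N$.

The obstacle to using earlier methods directly is that a biased coin makes the successive steps of a token dependent. Theorem \ref{cost}, which we need mainly for three tokens, uses the idea of Haslegrave \cite{Has}, also present in \cite{FZ}, of charging for each step according to the number of tokens, and finding a function which ignores annihilations and whose drift is exactly that charge. Correcting each position by an amount depending on the token's bit, a standard device for additive functionals of Markov chains, restores the exact drift. The price is an error at every annihilation, and much of our work goes into controlling these errors. For the worst case we also use the trigonometric potential and two-stage argument of \cite{CMP}. For a random state we use a Pfaffian modelled on the pairing formula of Balding \cite{Bal}, which was applied to Herman's algorithm by Kiefer, Murawski, Ouaknine, Worrell and Zhang \cite{KMOWZ}.

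\section{The motion of a single token}
Fix $\alpha,\beta\in[0,1]$, and suppose that a token holder changes its bit with probability $\alpha$ if that bit is $0$, and with probability $\beta$ if it is $1$. Herman's algorithm with bias $p$ is the case $\alpha=p$, $\beta=1-p$. Write $T$ for the time to stabilisation, $W$ for the maximum of $\E(T)$ over starting states, and $A$ for $\E(T)$ when the starting state is uniform on $\{0,1\}^N$. If $\alpha\beta=0$ or $\alpha=\beta=1$ then some constant state never stabilises, so $W=A=\infty$; we exclude these cases. Unless we say otherwise, implied constants are absolute. In particular they do not depend on $\alpha$ or $\beta$.

A processor without a token always changes its bit. It follows that a holder which changes its bit keeps its token, and one which keeps its bit passes the token on; if a token is passed to a processor which keeps its own, both vanish. Let the \textit{bit} of a token be that of its holder. Until they are annihilated, the tokens therefore follow independent copies of a Markov chain $(x_t,b_t)$ on $\mathbb{Z}\times\{0,1\}$, with position read modulo $N$, which we call the \textit{free walk}. It goes from $(x,b)$ to $(x,1-b)$ with probability $\alpha$ if $b=0$ and $\beta$ if $b=1$, and otherwise to $(x+1,b)$. Set
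\begin{gather*}
d=\frac{\alpha-\beta}{\alpha+\beta}\,,\qquad v=1-\frac{2\alpha\beta}{\alpha+\beta}\,,\\
V_0=\alpha(1-\alpha)(1-d)^2\,,\qquad V_1=\beta(1-\beta)(1+d)^2\,,\qquad w=\frac{V_1-V_0}{\alpha+\beta}\,,
\end{gather*}
and
\begin{equation}\label{sigma}
\sigma^2=\frac{\beta V_0+\alpha V_1}{\alpha+\beta}=\frac{4\alpha\beta\big(\beta^2(1-\alpha)+\alpha^2(1-\beta)\big)}{(\alpha+\beta)^3}\,.
\end{equation}
Note that $|d|\leqslant1$ and $0<\sigma^2\leqslant1$. Also $|w|\leqslant4$, since $V_0\leqslant4\alpha$ and $V_1\leqslant4\beta$.

\begin{lemma}\label{corrector}
The corrected position $z_t=x_t+db_t-vt$ is a martingale, its next increment has conditional variance $V_{b_t}$, and
\begin{equation}\label{poisson}
V_{b_t}+w\,\E(b_{t+1}-b_t\mid b_t)=\sigma^2\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $1-v=\alpha(1-d)=\beta(1+d)$. If $b_t=0$, the increment is $\alpha(1-d)$ with probability $1-\alpha$ and $-(1-\alpha)(1-d)$ otherwise. If $b_t=1$, it is $\beta(1+d)$ with probability $1-\beta$ and $-(1-\beta)(1+d)$ otherwise. This gives the mean and variance, and \eqref{poisson} says that $V_0+\alpha w=V_1-\beta w=\sigma^2$.
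\end{proof}

\begin{lemma}\label{meet}
Two independent free walks starting at distance at most $L$, where $L\geqslant1$, occupy the same position within $O(L^2/\sigma^2)$ steps with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Let the walks be $(x_t,b_t)$ and $(x_t',b_t')$, with $x_0\leqslant x_0'$, and put $a_t=x'_t-x_t$ and $g_t=z'_t-z_t$. Then $a_t$ changes by at most $1$ at each step, and $|g_t-a_t|\leqslant1$. Let $S$ be the first time that $a_t=0$ or $a_t\geqslant12L$. By Lemma \ref{corrector}, $g_t^2+w(b_t+b_t')-2\sigma^2t$ is a martingale, and stopping it at $S$ gives $\E(S)=O(L^2/\sigma^2)$. The martingale $g_t+1$ starts at no more than $3L$ and is non-negative up to time $S$, so $\Prob(a_S\geqslant12L)\leqslant\frac14$. Finally $\Prob(S>4\E(S))\leqslant\frac14$.
\end{proof}

We shall also need to correct the function $e^{\ii\omega x}$.

\begin{lemma}\label{eigen}
There is an absolute constant $\omega_0>0$ such that for $0<\omega\leqslant\omega_0$ there are complex numbers $u$ and $\lambda$, with
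\[
u=1+\ii\omega d+O(\omega^2)\qquad\text{and}\qquad|\lambda|^2=1-\sigma^2\omega^2(1+O(\omega))\,,
\]
for which $\zeta_t=u^{b_t}e^{\ii\omega x_t}$ has the following property. Given the walk up to time $t$, the mean of $\zeta_{t+1}$ is $\lambda\zeta_t$ and its variance is $V_{b_t}\omega^2(1+O(\omega))$.
\end{lemma}
\begin{proof}
For the mean we need $\lambda=(1-\alpha)e^{\ii\omega}+\alpha u$ and $\lambda u=(1-\beta)e^{\ii\omega}u+\beta$. Writing $X_0=e^{\ii\omega}-u$ and $X_1=e^{\ii\omega}u-1$, and eliminating $\lambda$, this becomes
\[
(1+d)uX_0-(1-d)X_1=0\,.
\]
When $\omega=0$ the LHS vanishes at $u=1$ with derivative $-2$, whatever the value of $d\in[-1,1]$. By the implicit function theorem and compactness there is a root $u=1+O(\omega)$. Since $X_0+X_1=(e^{\ii\omega}-1)(1+u)=2\ii\omega(1+O(\omega))$, we get
\[
X_0=\ii\omega(1-d)(1+O(\omega))\,,\qquad X_1=\ii\omega(1+d)(1+O(\omega))\,.
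\]
This gives the estimate for $u$, and also those for the two variances, which are $\alpha(1-\alpha)|X_0|^2$ and $\beta(1-\beta)|X_1|^2$. Now give $b_0$ its stationary distribution, so that $\Prob(b_0=0)=\beta/(\alpha+\beta)$. Then $\E|\zeta_1|^2=\E|\zeta_0|^2=1+O(\omega)$, and $\E|\zeta_1|^2=|\lambda|^2\E|\zeta_0|^2+\sigma^2\omega^2(1+O(\omega))$ by \eqref{sigma}. The estimate for $\lambda$ follows.
\end{proof}

\section{Relating the biased algorithm to $\steg$}
Write $m_t$ for the number of tokens at time $t$. From now on subscripts on $x$, $b$, $z$ and $\zeta$ label tokens. We lift the positions of the $m$ current tokens to integers $x_1<\cdots<x_m<x_1+N$, and define the gaps $a_j=x_{j+1}-x_j$ and corrected gaps $g_j=z_{j+1}-z_j$, where $x_{m+1}=x_1+N$ and $z_{m+1}=z_1+N$. Each step consists of a move, in which the tokens advance as independent free walks, followed by the annihilation of each pair whose gap has become $0$. Adjacent gaps cannot vanish together, so these pairs are disjoint and may be removed one at a time.

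Following \cite{Has}, let $\steg(a_1,\ldots,a_m)$ be the sum of $a_ia_ja_k$ over all $i<j<k$ with $j-i$ and $k-j$ odd. For odd $m$ this polynomial is unchanged by cyclic shifts of the variables, and it satisfies the identity
\begin{equation}\label{reduce}
\steg(a_1,\ldots,a_{m-2},0,a_m)=\steg(a_1,\ldots,a_{m-3},a_{m-2}+a_m)
\end{equation}
\cite[Lemma 2]{Has}. Let the step from $t$ to $t+1$ cost $(m_t-1)/2$. For a fair coin, the expected total cost is exactly $4\steg(a_1,\ldots,a_m)/N$ \cite{Has}. We extend this as follows.

\begin{theorem}\label{cost}
From a state with gaps $a_1,\ldots,a_m$, the expected total cost is
\[
\frac1{\sigma^2}\left(\frac{\steg(a_1,\ldots,a_m)}{N}+O(mN)\right)\,.
\]
\end{theorem}
\begin{proof}
Put $h_j=g_{j+1}+g_{j+3}+\cdots+g_{j+m-2}$, with indices modulo $m$. This is the coefficient of $g_{j-1}g_j$ in $\steg(g_1,\ldots,g_m)$. It does not involve $z_j$, and $\sum_jh_j=\frac{m-1}2N$. Define
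\[
Q=\steg(g_1,\ldots,g_m)-w\sum\nolimits_jb_jh_j\,.
\]
As a polynomial in the corrected positions, $\steg(g_1,\ldots,g_m)$ has total degree at most $3$ and degree at most $2$ in each variable, and the coefficient of $z_j^2$ is $-h_j$. The increments of the $z_j$ in a move are independent with mean zero, so its expected change is $-\sum_jV_{b_j}h_j$. The increment of $h_j$ has mean zero and is independent of the move of token $j$, so the expected change in $b_jh_j$ is $h_j$ times that in $b_j$. By \eqref{poisson}, the expected change in $Q$ during a move is exactly
\[
-\sigma^2\sum\nolimits_jh_j=-\sigma^2N\,\frac{m-1}2\,.
\]

Since $|g_j-a_j|\leqslant1$, we have $\sum_j|g_j|\leqslant2N$. Hence the second term of $Q$ is $O(N^2)$, as are the partial derivatives of $\steg$ at all points which concern us. In particular $Q=\steg(a_1,\ldots,a_m)+O(mN^2)$. If tokens $j$ and $j+1$ annihilate then $|g_j|\leqslant1$, so replacing $(g_{j-1},g_j)$ by $(g_{j-1}+g_j,0)$ changes $\steg$ by $O(N^2)$. By \eqref{reduce}, the result is $\steg$ of the new corrected gaps. Thus each annihilation changes $Q$ by $O(N^2)$.

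There are fewer than $m$ annihilations in all. Writing $c_t$ for the cost up to time $t$, we obtain
\[
\sigma^2N\,\E(c_t)=\steg(a_1,\ldots,a_m)-\E(Q_t)+O(mN^2)\,.
\]
As $Q$ is bounded, so is $\E(c_t)$, and therefore $\E(T)<\infty$. Since $Q=0$ in a stable state, letting $t\to\infty$ completes the proof.
\end{proof}

The cost is at least the time, with equality when there are three tokens.

\begin{cor}\label{three}
We have $W=O(N^2/\sigma^2)$. From a state with three tokens, $\sigma^2\,\E(T)=a_1a_2a_3/N+O(N)$.
\end{cor}

The error in Theorem \ref{cost} grows with the number of tokens, so we next show that this number falls quickly. Let $\tau_k$ be the first time at which there are at most $k$ tokens.

\begin{lemma}\label{thin}
For any starting state and any $k,L\geqslant1$:
\begin{enumerate}
\item[(i)] $\E(\tau_k)=O(N^2/(\sigma^2k^2))$;
\item[(ii)] $\Prob(m_t>k)\leqslant2\exp(-c\sigma^2k^2t/N^2)$, for an absolute constant $c>0$;
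\item[(iii)] the expected number of times $t$ at which $3\leqslant m_t\leqslant k$ and some gap is at most $L$ is $O(kL^2/\sigma^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let each free walk continue after its token is removed. If the walks of two consecutive tokens meet, then at least one of those tokens has been removed by that time.

Put $k_i=(16/15)^ik$, and suppose that there are $m$ tokens, where $k_i<m\leqslant k_{i+1}$. At least $m/2$ gaps are at most $2N/k_i$. By Lemma \ref{meet}, in a block of $O(N^2/(\sigma^2k_i^2))$ steps the expected number of these gaps which lose an endpoint is at least $m/4$. So the expected number of tokens removed is at least $m/8$, and with probability at least $\frac1{16}$ the number removed is at least $m/16$, leaving at most $k_i$. On average, then, at most $16$ blocks are needed for each $i$, and summing over $i$ gives (i).

For (ii) we may assume $k<N$. By (i) and Markov's inequality, each successive period of $O(N^2/(\sigma^2k^2))$ steps ends with at most $k$ tokens with conditional probability at least $\frac12$.

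For (iii), cover the times in question by disjoint blocks of $O(L^2/\sigma^2)$ steps, each starting at the first such time not yet covered. Each block contains an annihilation with conditional probability at least $\frac12$, and there are at most $k/2$ annihilations after time $\tau_k$. So the expected number of blocks is at most $k$.
\end{proof}

\section{The worst starting state}
Give the tokens alternating signs $\varepsilon_j=\pm1$, which they keep until they are removed. The signs of the survivors always alternate, and the first and last are equal. Throughout this section $\omega=\pi/N$. The potential introduced in \cite{CMP} is
\[
\Psi=\Big|\sum\nolimits_j\varepsilon_je^{\ii\omega x_j}\Big|^2\,.
\]
The next lemma is a version of estimates from that paper; we include a proof.

\begin{lemma}\label{static}
Every state has $\Psi\leqslant1$. If there are three tokens then $27a_1a_2a_3/N^3\leqslant1-\frac34\Psi$.
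\end{lemma}
\begin{proof}
Take an interval of length $N$ with all the $x_j$ in its interior, and let $\chi$ be the $\pm1$-valued function on it which jumps by $2\varepsilon_j$ at $x_j$. Integration by parts gives $\sum_j\varepsilon_je^{\ii\omega x_j}=-\frac{\ii\omega}2\int\chi(x)e^{\ii\omega x}\,dx$. For a suitable phase $\theta$, the modulus of this is at most $\frac\omega2\int|\cos(\omega x-\theta)|\,dx=1$.

For three tokens put $r_j=a_j/N$. The angles $\pi r_j$ sum to $\pi$, so
\[
\Psi=3-2\sum\nolimits_j\cos\pi r_j=1-8\prod\nolimits_j\sin(\pi r_j/2)\,.
\]
Let $f(r)=\log(2\sin(\pi r/2))-\frac43\log(3r)$ on $(0,1]$. We have $f''(r)>0$ if and only if $\sin(\pi r/2)/(\pi r/2)>\sqrt3/2$, so $f$ is convex up to some point $r_*>\frac13$ and concave afterwards. Its tangent at $\frac13$ is $\ell(r)=(\pi\sqrt3/2-4)(r-\frac13)$, and $f(1)>-0.78>\ell(1)$. Hence $f\geqslant\ell$ on $(0,r_*]$ by convexity, and on $[r_*,1]$ by concavity. It follows that $\sum_jf(r_j)\geqslant0$, that is, $1-\Psi\geqslant q^{4/3}$ where $q=27r_1r_2r_3$. By the weighted AM--GM inequality, $1-\frac34\Psi\geqslant\frac14+\frac34q^{4/3}\geqslant q$.
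\end{proof}

Suppose now that $N$ is large, take $u$ and $\lambda$ from Lemma \ref{eigen}, and set $Y_t=\sum_j\varepsilon_j\zeta_j(t)$, summing over the tokens present at time $t$. Then $|Y_t|=\sqrt{\Psi_t}+O(m_t/N)$. Rather than following $Y_t$ itself, we use a process which ignores the errors made at annihilations. Let $\tilde Y_0=Y_0$ and
\[
\tilde Y_{t+1}=\lambda\tilde Y_t+\sum\nolimits_j\varepsilon_j\big(\zeta_j(t+1)-\lambda\zeta_j(t)\big)\,,
\]
where the sum is again over the tokens present at time $t$.

\begin{lemma}\label{growth}
For every $t$ we have $|Y_t-\tilde Y_t|\leqslant\frac12m_0|u-1|$. For any fixed starting state and any stopping time $S$ with finite expectation,
\[
\E|\tilde Y_S|^2=|Y_0|^2+\sigma^2\omega^2\,\E\sum_{t<S}\Big((1+O(\omega))m_t-(1+O(\omega))|\tilde Y_t|^2\Big)+O(\omega^2m_0)\,.
\]
\end{lemma}
\begin{proof}
An annihilating pair either has the same position and opposite signs, or has positions differing by $N$ and equal signs. In both cases its total contribution to $Y$ has modulus at most $|u-1|$. Now $Y_{t+1}-\tilde Y_{t+1}$ is $\lambda(Y_t-\tilde Y_t)$ minus the contributions of the pairs removed in that step, and $|\lambda|\leqslant1$. This proves the first statement, and shows that $\tilde Y_t$ is bounded.

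By Lemma \ref{eigen} and independence, the conditional expectation of $|\tilde Y_{t+1}|^2$ is $|\lambda|^2|\tilde Y_t|^2+\omega^2(1+O(\omega))\sum_jV_{b_j(t)}$. Summing \eqref{poisson} over the moves made by one token before time $S$ shows that the sum of $V_{b_j(t)}-\sigma^2$ over those moves has expectation between $-4$ and $4$. So $\E\sum_{t<S}\sum_jV_{b_j(t)}=\sigma^2\,\E\sum_{t<S}m_t+O(m_0)$, and the result follows by optional stopping.
\end{proof}

\begin{theorem}\label{worst}
Uniformly in $\alpha$ and $\beta$, we have $\sigma^2W=\frac1{27}N^2+O(N)$.
\end{theorem}
\begin{proof}
Since $N$ is odd, every odd set of processors is the set of token holders in some state. So the lower bound follows from Corollary \ref{three}, taking three gaps within $1$ of $N/3$. The same corollary allows us to assume that $N$ is large.

By Lemma \ref{thin}, the expected time taken to reach at most $\sqrt N$ tokens is $O(N/\sigma^2)$, so we may also assume that $m_0\leqslant\sqrt N$. Then $|\tilde Y_t|=\sqrt{\Psi_t}+O(N^{-1/2})$ for all $t$. Take $S=\tau_3$. For $t<S$ we have $m_t\geqslant5$ and $|\tilde Y_t|\leqslant1+O(N^{-1/2})$, so Lemma \ref{growth} gives
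\[
\E|\tilde Y_S|^2\geqslant\big(4-O(N^{-1/2})\big)\frac{\pi^2\sigma^2}{N^2}\,\E(S)-O(1/N)\,.
\]
On the other hand, $|\tilde Y_S|^2\leqslant\frac{21}{20}\Psi_S+O(1/N)$. Since $\frac{20}{21}\cdot4\pi^2>36$, for large $N$ we have
\[
\E(\Psi_S)\geqslant\frac{36\sigma^2}{N^2}\,\E(S)-O(1/N)\,.
\]
At time $S$ there are three tokens or one. In either case, Corollary \ref{three} and Lemma \ref{static} bound the expected remaining time, giving
\begin{align*}
\sigma^2\,\E(T-S)&\leqslant\frac{N^2}{27}-\frac{N^2}{36}\,\E(\Psi_S)+O(N)\\
&\leqslant\frac{N^2}{27}-\sigma^2\,\E(S)+O(N)\,.\qedhere
\end{align*}
\end{proof}

\section{A random starting state}
In this section the starting state is uniform. We write $B_i$ for the bit of processor $i$. The quantity $(-1)^{i+B_i}$, for $i\in\mathbb{Z}$, changes sign precisely at the tokens, so up to an overall sign it gives the $\varepsilon_j$. We begin with a rough bound, which will rule out small values of $\sigma$.

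\begin{lemma}\label{rough}
There is an absolute constant $c>0$ such that $A\geqslant cN^2/\sigma^2$ for all $\alpha,\beta$ and all sufficiently large $N$.
\end{lemma}
\begin{proof}
We use the notation of the previous section. Put $\rho=-e^{\ii\omega}$, so that $\rho^N=1$ and $\sum_{i=1}^N\rho^i=0$. At time $0$,
\begin{align*}
\pm Y_0&=\sum_{i=1}^N\rho^i\big(1-B_i-B_{i-1}+(1-u)B_iB_{i-1}\big)\\
&=\sum_{i=1}^N\rho^i\big((1-u)B_iB_{i-1}-(1+\rho)B_i\big)\,.
\end{align*}
The last brackets are identically distributed, are $O(1/N)$, and are independent for non-adjacent processors. So $\E|Y_0|^2=O(1/N)$.

Let $k$ be a positive integer and $t=\lfloor N^2/(\sigma^2k^2)\rfloor$. We have $\sum_{r<t}m_r\leqslant kt+\sum_{j\geqslant k}\tau_j$, which has expectation $O(N^2/(\sigma^2k))$ by Lemma \ref{thin}. Lemma \ref{growth} now gives $\E|\tilde Y_t|^2=O(1/k+1/N)$.

The processors initially hold tokens pairwise independently, each with probability $\frac12$, so $m_0\leqslant0.6N$ with probability $1-O(1/N)$. In that case $|Y_t-\tilde Y_t|\leqslant0.3\pi+O(1/N)<0.95$. If also $T\leqslant t$ then $|Y_t|>0.99$, and so $|\tilde Y_t|>0.04$. Thus $\Prob(T\leqslant t)=O(1/k+1/N)$, which is at most $\frac12$ if $k$ is a large enough constant and $N$ is large.
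\end{proof}

To find the asymptotic value of $A$ we need more functions which ignore annihilations. Put $y_j=x_j/N$. For a function $\phi$ on $(0,1)$, let $Z(\phi)$ be the Pfaffian of the antisymmetric matrix of order $m+1$ whose $(i,j)$ entry is $1-\phi(y_j-y_i)$ for $i<j\leqslant m$, and $1$ for $i<j=m+1$. For the function $\phi_\infty(y)=1-2y$ this matrix has rank $2$, so
\begin{equation}\label{indicator}
Z(\phi_\infty)=\begin{cases}1&\text{if }m=1\,,\\0&\text{otherwise.}\end{cases}
\end{equation}
We shall approximate $\phi_\infty$ by trigonometric polynomials. For $f_1,\ldots,f_{2n}\in\mathbb{C}^m$ define
\begin{equation}\label{bracket}
[f_1,\ldots,f_{2n}]=\sum_{i_1<\cdots<i_{2n}}(-1)^{n+i_1+\cdots+i_{2n}}\det\big(f_a(i_b)\big)_{a,b}\,,
\end{equation}
with the empty bracket equal to $1$. Let $E_k$ be the vector with entries $e^{2\pi\ii ky_j}$. For a set $J=\{k_1,\ldots,k_n\}$ of positive integers, write $D_J=[E_{-k_1},E_{k_1},\ldots,E_{-k_n},E_{k_n}]$. The next lemma is a case of the minor summation formula for Pfaffians \cite{IW}.

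\begin{lemma}\label{algebra}
We have $[f_1,\ldots,f_{2n}]=\Pf\big([f_a,f_b]\big)_{a,b}$. If $\phi(y)=\sum_{k=1}^Mc_k\sin2\pi ky$ then
\[
Z(\phi)=\sum_{J\subseteq\{1,\ldots,M\}}D_J\prod_{k\in J}\frac{\ii c_k}2\,.
\]
\end{lemma}
\begin{proof}
We use the fact that an antisymmetric matrix of even order with all entries above the diagonal equal to $1$ has Pfaffian $1$. Both sides of the first identity are multilinear and alternating, and on standard basis vectors $e_{i_1},\ldots,e_{i_{2n}}$ in increasing order both equal $(-1)^{n+i_1+\cdots+i_{2n}}$.

For the second, work in the exterior algebra on $e_1,\ldots,e_{m+1}$, and put $\Omega=\sum_{i<j}e_i\wedge e_j$. Then $Z(\phi)$ is the coefficient of $e_1\wedge\cdots\wedge e_{m+1}$ in
\[
\exp\Big(\Omega+\sum\nolimits_k\tfrac{\ii c_k}2E_{-k}\wedge E_k\Big)=\exp(\Omega)\wedge\bigwedge\nolimits_k\Big(1+\tfrac{\ii c_k}2E_{-k}\wedge E_k\Big)\,.
\]
Every basis element of even degree has coefficient $1$ in $\exp(\Omega)$. So the top coefficient of $\exp(\Omega)\wedge f_1\wedge\cdots\wedge f_{2n}$ is \eqref{bracket}, and expanding the product gives the result.
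\end{proof}

Let $\chi(y)=(-1)^{i+B_i}$ for $i/N\leqslant y<(i+1)/N$, and let $\Delta\leqslant1$ be the maximum of $|\int_I\chi|$ over intervals $I$ of length at most $1$.

\begin{lemma}\label{mixed}
For $|k|,|l|\leqslant M$, the bracket $[E_k,E_l]$ is $\pi\ii l+O_M(\Delta)$ if $k=-l$, and $O_M(\Delta)$ otherwise.
\end{lemma}
\begin{proof}
Choose $y_0<y_1$ with $y_m<y_0+1$, and change the sign of $\chi$ if necessary so that $\chi(y_0)=1$. Write $f(y)=e^{2\pi\ii ky}$ and $g(y)=e^{2\pi\ii ly}$, and set
\[
F(y)=\tfrac12f(y_0)+\tfrac12\int_{y_0}^yf'\chi\,,
\]
defining $G$ from $g$ in the same way. Integrating over each interval on which $\chi$ is constant, we find that $F(y_j)=\sum_{i<j}(-1)^{i+1}f(y_i)+\frac12(-1)^{j+1}f(y_j)$. So, with $R=gF-fG$,
\[
[E_k,E_l]=\sum\nolimits_j(-1)^jR(y_j)=-\tfrac12\Big(R(y_0)+R(y_0+1)+\int_{y_0}^{y_0+1}R'\chi\Big)\,.
\]
The integral of $\chi$ against a bounded Lipschitz function is $O(\Delta)$, with constant depending on the bounds, by integration by parts. Hence $R(y_0)=0$ and $R(y_0+1)=O_M(\Delta)$. Also $R'=g'F-f'G+\frac12\chi(gf'-fg')$, and the first two terms contribute $O_M(\Delta)$. As $\chi^2=1$, what remains is $\frac14\int_0^1(fg'-gf')$, which has the stated value.
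\end{proof}

We measure time on the scale $s=s(t)=4\pi^2\sigma^2t/N^2$.

\begin{lemma}\label{decay}
Fix $\sigma_0>0$, $0<s_1<s_2$ and $\phi(y)=\sum_{k=1}^Mc_k\sin2\pi ky$. As $N\to\infty$, uniformly for $\sigma\geqslant\sigma_0$ and $s_1\leqslant s(t)\leqslant s_2$,
\[
\E(Z_t(\phi))=\prod_{k=1}^M\Big(1-\frac{\pi kc_k}2e^{-k^2s}\Big)+o(1)\,.
\]
\end{lemma}
\begin{proof}
In this proof constants may depend on the fixed data. First consider the state at time $t_1=\lceil\sqrt N\rceil$. By Lemma \ref{thin}, $\Prob(m_{t_1}>N^{7/8})=o(1)$, so $\E(m_{t_1})=o(N)$. The bits at time $t_1$ are identically distributed, and those of processors more than $t_1$ apart are independent. So the sum of $(-1)^{i+B_i}$ over any arc has mean $O(1)$ and variance $O(N^{3/2})$. Dividing the ring into $n$ nearly equal arcs gives $\E(\Delta)=O(nN^{-1/4}+1/n)$, so $\E(\Delta)=o(1)$. By Lemmas \ref{algebra} and \ref{mixed}, for each $J\subseteq\{1,\ldots,M\}$,
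\begin{equation}\label{start}
\E(D_J(t_1))=\prod\nolimits_{k\in J}\pi\ii k+o(1)\,.
\end{equation}

Take $u_k$ and $\lambda_k$ from Lemma \ref{eigen} with $\omega=2\pi k/N$. Let $\tilde E_k$ have entries $u_k^{b_j}e^{2\pi\ii ky_j}$, let $\tilde E_{-k}$ be its conjugate, and define $\tilde D_J$ using these vectors. Each term of \eqref{bracket} is a product of factors belonging to distinct tokens. So a move multiplies $\tilde D_J$, in expectation, by exactly $\prod_{k\in J}|\lambda_k|^2$.

Alternating sums of consecutive entries of $E_k$ are $O(1)$, since $e^{2\pi\ii ky}$ has bounded variation on an interval of length $1$. This remains true if each entry is altered by $O(1/N)$. The coefficient of any one entry in a bracket of two vectors is made up of two such sums. Hence altering the entries for one token by $O(1/N)$ changes $[\tilde E_k,\tilde E_l]$ by $O(1/N)$. By Lemmas \ref{algebra} and \ref{mixed} these brackets are bounded, and $\tilde D_J=D_J+O(m/N)$.

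Deleting two cyclically consecutive tokens with equal entries does not change a bracket of two vectors: the terms involving just one of them cancel in pairs, and the term involving both is zero. (For the pair $1,m$ this uses the fact that $m$ is odd.) The entries of annihilating tokens differ by $O(1/N)$, so each annihilation changes $\tilde D_J$ by $O(1/N)$. Consequently
\[
\E(D_J(t))=\E(D_J(t_1))\prod_{k\in J}|\lambda_k|^{2(t-t_1)}+O\big(\E(m_{t_1})/N\big)\,.
\]
Since $|\lambda_k|^{2(t-t_1)}=e^{-k^2s}+o(1)$, the result follows from \eqref{start} and Lemma \ref{algebra}.
\end{proof}

Now define
\[
H(s)=\prod_{k=1}^\infty\big(1-e^{-k^2s}\big)\,,\qquad\kappa=\frac1{4\pi^2}\int_0^\infty(1-H(s))\,ds\approx0.0268\,.
\]

\begin{theorem}\label{average}
For each $\sigma_0>0$, uniformly for $\sigma\geqslant\sigma_0$, we have $\sigma^2A=(\kappa+o(1))N^2$.
\end{theorem}
\begin{proof}
We have $A=\sum_t\Prob(T>t)$, and $\Prob(T>t)$ decays exponentially in $s$, uniformly in the parameters, by Lemma \ref{thin}(ii). So it suffices to show, for fixed $0<s_1<s_2$, that the average of $|\Prob(T\leqslant t)-H(s)|$ over the times with $s_1\leqslant s(t)\leqslant s_2$ tends to $0$.

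Let $\phi_M$ be the Fej\'er mean of $\phi_\infty$, with coefficients $c_k=\frac2{\pi k}(1-\frac k{M+1})$ for $k\leqslant M$. Then $|\phi_M|\leqslant1$, so $|Z(\phi_M)|\leqslant(2m)^m$, and $\phi_M\to\phi_\infty$ uniformly on $[\delta,1-\delta]$ for each $\delta>0$. Fix $\eta>0$. We divide the average of $\E|Z_t(\phi_M)-Z_t(\phi_\infty)|$ into three parts, noting that stable states contribute nothing.

By Lemma \ref{thin}(ii), $m_t$ has Gaussian tails uniformly for $s\geqslant s_1$. So we may choose $K$ such that states with $m_t>K$ contribute at most $\eta$, for all $M$ and $N$. By Lemma \ref{thin}(iii), we may then choose $\delta$ such that states with $3\leqslant m_t\leqslant K$ and some gap at most $\delta N$ contribute at most $\eta$, for all $M$ and all large $N$. In the remaining states every difference $y_j-y_i$ with $i<j$ lies in $[\delta,1-\delta]$, so they contribute at most $\eta$ once $M$ is large.

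By \eqref{indicator}, $\E(Z_t(\phi_\infty))=\Prob(T\leqslant t)$. For $\phi=\phi_M$ the product in Lemma \ref{decay} tends to $H(s)$ as $M\to\infty$, uniformly on $[s_1,s_2]$. Fixing a large $M$, we see that the average in question is at most $4\eta+o(1)$, which completes the proof.
\end{proof}

\section{The optimal bias}
Both measures of performance are now expressed in terms of $\sigma^2$, which it remains to maximise.

\begin{lemma}\label{maximum}
If $\alpha=p$ and $\beta=1-p$ then $\sigma^2=\frac13-12\big(p(1-p)-\frac16\big)^2$. In general $\sigma^2\leqslant\frac2{3\sqrt3}$, with equality if and only if $\{\alpha,\beta\}=\{2-\sqrt3,1\}$.
\end{lemma}
\begin{proof}
In the first case \eqref{sigma} becomes $4p(1-p)(1-3p(1-p))$, which is the stated expression. In general put $y=\alpha\beta/(\alpha+\beta)\in(0,\frac12]$. Then \eqref{sigma} may be written as
\[
\sigma^2=4y(1-y)(1-2y)-8y^3\Big(\frac1\alpha-1\Big)\Big(\frac1\beta-1\Big)\,.
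\]
The first term has maximum $\frac2{3\sqrt3}$, attained only at $y=(3-\sqrt3)/6$. The term subtracted is non-negative, and vanishes only if $\alpha=1$ or $\beta=1$. Together these conditions give the case of equality.
\end{proof}

We can now deduce the main theorem. Complementing every bit exchanges $\alpha$ and $\beta$, so we may restrict attention to $\alpha\leqslant\beta$.

\begin{theorem}\label{main}
For Herman's algorithm with bias $p$,
\[
\min_pW=\tfrac19N^2+O(N)\qquad\text{and}\qquad\min_pA=(3\kappa+o(1))N^2\,.
\]
Any $p\leqslant\frac12$ minimising $W$ is $(3-\sqrt3)/6+O(N^{-1/2})$, and any $p\leqslant\frac12$ minimising $A$ is $(3-\sqrt3)/6+o(1)$. If instead $\alpha$ and $\beta$ may be chosen freely, then
\[
\min_{\alpha,\beta}W=\tfrac{\sqrt3}{18}N^2+O(N)\qquad\text{and}\qquad\min_{\alpha,\beta}A=\big(\tfrac{3\sqrt3}2\kappa+o(1)\big)N^2\,,
\]
and for either measure the minimisers with $\alpha\leqslant\beta$ tend to $(2-\sqrt3,1)$.
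\end{theorem}
\begin{proof}
The function $\sigma^2$ extends continuously to $[0,1]^2$, and vanishes exactly at the excluded points. Elsewhere $W$ and $A$ are continuous, and for large $N$ they tend to infinity as $\sigma\to0$, by Theorem \ref{worst} and Lemma \ref{rough}. So the minima are attained.

Let $\sigma_*^2$ be the maximum of $\sigma^2$ over the family in question, given by Lemma \ref{maximum}. Theorem \ref{worst} shows that the minimum of $W$ is $N^2/(27\sigma_*^2)+O(N)$, and that any minimiser has $\sigma^2=\sigma_*^2-O(1/N)$. In the first family this gives $p(1-p)=\frac16+O(N^{-1/2})$, as required.

The minimum of $A$ is $O(N^2)$, so by Lemma \ref{rough} its minimisers have $\sigma$ bounded away from $0$. Theorem \ref{average} therefore applies to them. It shows that the minimum is $(\kappa/\sigma_*^2+o(1))N^2$, and that any minimiser has $\sigma^2=\sigma_*^2-o(1)$. The remaining statements about convergence follow by compactness, since in each family $\sigma^2$ has a unique maximiser with $\alpha\leqslant\beta$.
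\end{proof}

Finally, the second family accounts for every one-bit rule. Suppose that $N\geqslant5$, that the processors choose their new bits independently, by a common rule depending only on their own bit and that of their predecessor, and that stable states always remain stable. A stable state contains four consecutive processors without tokens, two seeing each of the patterns $01$ and $10$. If the response to either pattern were random, or if both had the same response, then more than one token could appear. So processors without tokens either always copy their predecessor or always keep their own bit. The first case is the one we have analysed. In the second, a token moves exactly when its bit changes, and replacing each position $x$ at time $t$ by $t-x$ gives our process, started from the reflected state. Thus no such rule has worst-case expected time less than $\frac{\sqrt3}{18}N^2-O(N)$.

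\begin{thebibliography}{99}

\bibitem{AVBKS} S. Aflaki, M. Volk, B. Bonakdarpour, J.-P. Katoen and A. Storjohann, Automated fine tuning of probabilistic self-stabilizing algorithms, \textit{Proc. SRDS} (2017).

\bibitem{ACJK} R. Andriushchenko, M. \v{C}e\v{s}ka, S. Junges and J.-P. Katoen, Inductive synthesis for probabilistic programs reaches new horizons, \textit{Proc. TACAS} (2021); arXiv:2101.12683.

\bibitem{Bal} D. Balding, Diffusion-reaction in one dimension, \textit{J. Appl. Probab.} \textbf{25} (1988), 733--743.

\bibitem{BGKOW} M. Bruna, R. Grigore, S. Kiefer, J. Ouaknine and J. Worrell, Proving the Herman-protocol conjecture, \textit{Proc. ICALP} (2016); arXiv:1504.01130.

\bibitem{CMP} E. Cs\'oka, S. M\'esz\'aros and A. Pongr\'acz, Generalized solution for the Herman protocol conjecture, arXiv:1504.06963.

\bibitem{Dij} E. W. Dijkstra, Self-stabilizing systems in spite of distributed control, \textit{Comm. ACM} \textbf{17} (1974), 643--644.

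\bibitem{FZ} Y. Feng and L. Zhang, A nearly optimal upper bound for the self-stabilization time in Herman's algorithm, \textit{Proc. CONCUR} (2014).

\bibitem{Has} J. Haslegrave, Bounds on Herman's algorithm, arXiv:1405.5209 (2014).

\bibitem{Her} T. Herman, Probabilistic self-stabilization, \textit{Inform. Process. Lett.} \textbf{35} (1990), 63--67.

\bibitem{IW} M. Ishikawa and M. Wakayama, Minor summation formula of Pfaffians, \textit{Linear Multilinear Algebra} \textbf{39} (1995), 285--305.

\bibitem{KMOWZ} S. Kiefer, A. S. Murawski, J. Ouaknine, J. Worrell and L. Zhang, On stabilization in Herman's algorithm, \textit{Proc. ICALP} (2011), 466--477.

\bibitem{KNP} M. Kwiatkowska, G. Norman and D. Parker, Probabilistic verification of Herman's self-stabilisation algorithm, \textit{Formal Aspects Comput.} \textbf{24} (2012), 661--670.

\bibitem{MM} A. McIver and C. Morgan, An elementary proof that Herman's ring is $\Theta(N^2)$, \textit{Inform. Process. Lett.} \textbf{94} (2005), 79--84.

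\bibitem{VBKA} M. Volk, B. Bonakdarpour, J.-P. Katoen and S. Aflaki, Synthesizing optimal bias in randomized self-stabilization, \textit{Distrib. Comput.} \textbf{35} (2022), 37--57.

\end{thebibliography}

\end{document}
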